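\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\RL}{\textsc{RewindableLine}}
\DeclareMathOperator{\tm}{time}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\pop}{pop}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}

\title{The Complexity of Well-Supported Equilibria\\ in Win-Lose Polymatrix Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that, for \emph{every} constant $\eps<1$, no polynomial-time algorithm finds an $\eps$-well-supported Nash equilibrium of a win-lose polymatrix game, assuming indistinguishability obfuscation and injective one-way functions with quasi-polynomial security. The bound on $\eps$ is optimal, because every strategy profile is $1$-well-supported. Hardness was previously known only for $\eps<1/3$.
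\end{abstract}

\section{Introduction}

Computing a Nash equilibrium is PPAD-complete~\cite{DGP,CDT}, and there are two natural ways to try to escape this. One can restrict the game, or one can accept a larger error. Batziou, Fearnley, Ghosh, and Savani~\cite{BFGS} recently showed how little the first approach gains at inverse-polynomial error: hardness persists for bimatrix games that are $3$-sparse and \emph{win-lose}, meaning that every payoff entry is $0$ or $1$.

Like many hardness proofs in the area, theirs starts from the problem of finding an \emph{$\eps$-well-supported Nash equilibrium} ($\eps$-WSNE) of a \emph{polymatrix game}, for constant $\eps$. In a polymatrix game each player's payoff is a sum of payoffs from two-player games, normalized to lie in $[0,1]$. In an $\eps$-WSNE each action that is played is within $\eps$ of a best response. This paper asks how large $\eps$ must be before that problem becomes tractable.

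Rubinstein~\cite{Rub} proved PPAD-hardness for an unspecified small constant. Deligkas, Fearnley, Hollender, and Melissourgos~\cite{DFHM} proved it for all $\eps<1/3$, and gave a matching algorithm for games with two actions per player. For general polymatrix games, no efficient algorithm is known for any constant $\eps<1$. Locating the threshold is one of the two open questions posed in~\cite{DFHM}, where it is suggested that improving either bound ``would require significantly new ideas''.

There were reasons to expect an algorithm. For any fixed $\delta>0$, polynomial time suffices to find a $(1/2+\delta)$-WSNE of a bimatrix game~\cite{DFM}. It also suffices to find a profile of a polymatrix game in which every player's \emph{expected} regret is at most $1/2+\delta$~\cite{DFSS}.

\paragraph{\bf Our contribution.}
We show that, under a cryptographic assumption, the threshold is $1$. For every constant $\eps<1$, finding an $\eps$-WSNE of a polymatrix game takes more than quasi-polynomial time, even if the game is win-lose (Corollary~\ref{cor:main}). So no efficient algorithm has a better constant guarantee than the one that outputs an arbitrary profile.

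We assume indistinguishability obfuscation and injective one-way functions. These are the primitives from which Bitansky, Paneth, and Rosen~\cite{BPR} derived the hardness of PPAD itself. The proof has four steps.
\begin{enumerate}
\item We define a search problem on an exponentially long line, in which one can step forward by one vertex or jump back to any earlier vertex. We show that finding the last vertex is hard. This is the only step that uses cryptography.

\item We show that a polymatrix game can simulate an interactive proof whose verifier inspects the mixed strategy of one player. The simulation uses only gates that follow a nearly unanimous vote, and so it works for $\eps$ arbitrarily close to $1$.

\item We give a rule that takes four samples from any distribution over the line and returns a short list of vertices. Some fixed vertex, no earlier than the start of the support, is in the list with constant probability.

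\item We build a game in which actions are short lists of codeword symbols. Using steps 2 and 3, we show that in any $\eps$-WSNE every list that is played contains a symbol of the last vertex.
\end{enumerate}

The result has two limitations. First, it is not a PPAD-hardness result. Our assumption is stronger than the hardness of PPAD, and whether the problem is PPAD-hard for $\eps\ge1/3$ remains open. Second, we normalize each player's total payoff to $[0,1]$, as in~\cite{DFSS}. The proof does not apply if each player's payoff is instead divided by their degree.

\section{Related Work}

Hardness for win-lose bimatrix games goes back to Abbott, Kane, and Valiant~\cite{AKV05}. Win-lose polymatrix games are studied in~\cite{LLD,DFHM}. For bimatrix games, Liu~\cite{Liu} recently gave a polynomial-time algorithm for $1/2$-WSNE.

Hardness for all $\eps<1$ is known for WSNE of \emph{graphical} games~\cite{DFHM}, in which a payoff may be an arbitrary function of several neighbours' actions. That reduction depends on non-additive payoffs. Deng, Li, Wang, and Zhang~\cite{DLWZ} amplify hardness for games with constantly many players. The recent proof of the PCP-for-PPAD conjecture~\cite{OAI} concerns solutions in which a fraction of the constraints may fail. We do not use these results.

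Our starting problem is a special case of \textsc{Sink-of-Verifiable-Line}~\cite{AKV04,BPR}, which underlies the cryptographic hardness of PPAD and CLS~\cite{BPR,GPS,HY}. We borrow the idea of cutting the line at a random edge from~\cite{BPR}, prefix-based labels from~\cite{GPS}, and punctured programs from~\cite{SW}. The backward jumps need an additional argument.

Our voting gadget is an instance of near-unanimity interpolation~\cite{BP}, known in secure computation as player emulation~\cite{HM}. Kozachinskiy and Podolskii~\cite{KP} relate circuits of such gates to multiparty communication protocols. Our protocol checks a computation backwards in the manner of Goldwasser, Kalai, and Rothblum~\cite{GKR}, is analysed round by round as in~\cite{CCH}, and uses the low-degree test of~\cite{RS,AS,MR}. The rule in step~3 adapts the recursion for private interior points of Bun, Nissim, Stemmer, and Vadhan~\cite{BNSV}, and its guarantee is a list form of global stability~\cite{BLM}.

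\section{Preliminaries}

We write $[k]=\{0,\dots,k-1\}$. Quasi-polynomial in $N$ means $2^{(\log N)^{O(1)}}$.

\paragraph{Polymatrix games.}
Each player $i$ has a finite set of actions and an explicitly given matrix $A^{ij}$ for each other player $j$. Under a mixed profile $x$, the payoff of action $a$ to player $i$ is $\sum_j (A^{ij}x_j)_a$. The game is \emph{win-lose} if all entries are in $\{0,1\}$. Following~\cite{DFSS}, each player's payoff is then rescaled so that its minimum over all profiles is $0$ and its maximum is $1$. The profile $x$ is an $\eps$-WSNE if, for every $i$, each action in $\supp(x_i)$ has rescaled payoff within $\eps$ of the best action of $i$. We say that a player \emph{plays} $b$ if they give probability $1$ to $b$.

\paragraph{Polynomials and cubes.}
Let $\F$ be a prime field of size $q$, and let $m\ge3$. A polynomial has \emph{low degree} if its total degree is at most $m$. Two distinct low-degree polynomials agree on at most an $m/q$ fraction of points. A \emph{cube through} $z\in\F^m$ is a map $C:\F^3\to\F^m$ of the form $C(y)=z+y_1d_1+y_2d_2+y_3d_3$. In a random cube, $d_1,d_2,d_3$ are independent and uniform in $\F^m$.

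The points $C(y)$ and $C(y')$ are independent and uniform unless $y$ and $y'$ are linearly dependent, which holds for at most a $1/q$ fraction of pairs. So, by Chebyshev's inequality, every $w:\F^m\to[0,1]$ and $\zeta>0$ satisfy
\begin{equation}\label{eq:sample}
\Pr_C\Big[\,\big|\E_y\, w(C(y))-\E_{z'}\, w(z')\big|>\zeta\,\Big]\le \frac{1}{\zeta^2q}.
\end{equation}
The next lemma is derived from the low-degree test in Appendix~\ref{app:cube}.

\begin{lemma}\label{lem:cube}
There is a constant $c_1\ge1$ such that the following holds. Let $L\ge1$, $0<\tau<1$, and $q\ge(2mL/\tau)^{c_1}$. For each $z\in\F^m$, let $\Lambda(z)\subseteq\F$ have size at most $L/\tau$. Then there is a set $G$ of at most $(2L/\tau)^{c_1}$ low-degree polynomials on $\F^m$ such that, for every $z$, a random cube $C$ through $z$ has the following property with probability at least $1-\tau$. If $p$ is a low-degree polynomial on $\F^3$, and $p(y)\in\Lambda(C(y))$ for at least a $\tau$ fraction of $y$, then $p=g\circ C$ for some $g\in G$.
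\end{lemma}

\paragraph{The cryptographic assumption.}
An \emph{indistinguishability obfuscator} is a randomized polynomial-time algorithm that turns a circuit into an equivalent circuit, so that the obfuscations of any two equivalent circuits of the same size are computationally indistinguishable.

\begin{assumption}\label{ass}
There exist an indistinguishability obfuscator and an injective one-way function (or a keyed family of them) against which circuits of quasi-polynomial size have negligible advantage.
\end{assumption}

Jain, Lin, and Sahai~\cite{JLS} construct obfuscation with even subexponential security from well-studied assumptions. Assumption~\ref{ass} also gives pseudorandom generators and \emph{puncturable} pseudorandom functions with the same level of security~\cite{HILL,GGM,SW}. For the latter, a key can be punctured at any polynomial-size set $X$ of inputs chosen independently of the key. The punctured key evaluates the function outside $X$, and the values on $X$ remain pseudorandom given that key.

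\section{Technical Overview}

The main obstacle is that payoffs are linear in the other players' strategies. As a result, the average of any $k$ exact equilibria is a $(1-1/k)$-WSNE. When $\eps$ is near $1$, a solution can therefore be a mixture in which the intended state of the reduction has small weight and the rest is arbitrary. We design a game that makes progress from every such mixture.

\subsection{Lists and Covers}

The vertex at time $t\in\{0,\dots,T\}$ of the line is encoded by a polynomial $E_t$ on $\F^m$. There is one player, called a \emph{hub}, for each point $h\in\F^m$. The actions of a hub are short lists of field elements. A set $U$ of times \emph{covers} a profile if every list played by every hub $h$ contains $E_u(h)$ for some $u\in U$. We make no attempt to control the other entries.

We force every list to contain $E_0(h)$, so $\{0\}$ is a cover. We then show that if an $\eps$-WSNE has a small cover whose minimum is below $T$, it has another small cover with a larger minimum. Hence $\{T\}$ is a cover, and we can decode the last vertex.

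To obtain the second cover, consider the following instruction to a hub. Decode all vertices that have noticeable weight in the profile. Sample four lists, and take the latest decoded vertex in each. Apply the rule from step~3 to these four vertices, and move each output one step forward. Finally, list all the outputs that occur with probability at least a constant $\theta$.

The game cannot make a hub follow this instruction on the true profile. It can only enforce it on an imagined profile that shares a small constant fraction of its weight with the true one. That is enough. With constant probability all four samples come from the shared part, where the latest vertex is no earlier than $\min U$. The stability of the rule then gives a popular output that is later than $\min U$. This output is also popular in the true profile. Only a few vertices can be popular there, so the new cover is small, whatever each hub has imagined.

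\subsection{Voting and Protocols}

For each hub $h$ and list $a$, an interactive proof checks that $a$ obeys the instruction. A two-action player reports the outcome, and $h$ receives payoff $1$ for $a$ when that player reports acceptance.

A coin toss of the verifier is simulated by a vote among its outcomes. A move of the prover calls for an \textsc{Or} gate, which a nearly unanimous vote does not provide. We handle this by following $r$ runs of the protocol at once, all with the same coins. Given $r+1$ runs, we vote among the $r+1$ ways of discarding one of them. At most one voter has lost the honest run. Because the coins are shared, all $r$ runs finish by inspecting the same hub, and one bimatrix game can carry out their tests together.

\section{Hardness for Rewindable Lines}

\begin{definition}[\RL]
The input is an integer $n$, a string $\sigma_0\in\{0,1\}^\ell$, and a circuit $W$. Let $T=2^n-1$. We are promised that there are strings $\sigma_1,\dots,\sigma_T\in\{0,1\}^\ell$ such that, for all $t,t'\in[2^n]$ and $\sigma\in\{0,1\}^\ell$,
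\[
W(t,\sigma,t')=\begin{cases}\sigma_{t'}&\text{if $\sigma=\sigma_t$ and $t'\le t+1$,}\\ \bot&\text{otherwise.}\end{cases}
\]
The task is to find $\sigma_T$. We use $N\ge n+\ell$ for the size of the input.
\end{definition}

\begin{theorem}\label{thm:line}
Under Assumption~\ref{ass}, no randomized quasi-polynomial-time algorithm solves \RL{} with probability $2/3$ on every input.
\end{theorem}

\begin{proof}
Let $n=\ell$ be the security parameter. Let $f$ be an injective one-way function on $n$ bits, let $P$ be a pseudorandom generator from $n$ to $2n$ bits, and let $H$ be a puncturable pseudorandom function with a random key and $n$-bit outputs. Viewing times as $n$-bit strings, set
\[
\sigma_t=\bigoplus_{w\text{ a non-empty prefix of }t}H(w).
\]
The instance consists of $\sigma_0$ and an obfuscation $\widetilde W$ of the circuit $W$ for these labels, padded to the size of the largest circuit below. We run the supposed algorithm up to its time bound, and say that it \emph{succeeds} if its output $\sigma$ satisfies $\widetilde W(T,\sigma,0)\ne\bot$. This event can be tested efficiently, so each of the following changes alters its probability negligibly.

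\begin{enumerate}
\item Choose a uniform $y\in\{0,1\}^{2n}$, and make the circuit return $\bot$ whenever $t'=t+1$ and $P(t)=y$. Except with probability $2^{-n}$, the string $y$ is outside the range of $P$, and the circuit computes the same function. So the obfuscations are indistinguishable.

\item Replace $y$ by $P(u)$ for a uniform time $u$, using the security of $P$. The step from $u$ to $u+1$ is now disabled.

\item Let $X=\{u_1\cdots u_{j-1}1 : u_j=0\}$. Every $t>u$ has exactly one prefix in $X$, and no $t\le u$ has any. Puncture the key at $X$, and store the values of $H$ on $X$ in the circuit. This preserves the function computed. Then replace the stored values by independent uniform strings $R_w$, using the security of $H$.

\item Choose a uniform $\Delta\in\{0,1\}^n$, and replace each $R_w$ by $R_w\oplus\Delta$. The distribution is unchanged. If $\sigma'_t$ denotes the label computed from the unshifted strings $R_w$, then $\sigma_t=\sigma'_t$ for $t\le u$, and $\sigma_t=\sigma'_t\oplus\Delta$ for $t>u$.

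\item Store only $u$, $y$, the punctured key, the strings $R_w$, and $f(\Delta)$. An input with $t\le u$ can only receive a label with $t'\le u$, so it does not need $\Delta$. On an input with $t>u$, compute $\Delta'=\sigma\oplus\sigma'_t$. Return $\bot$ unless $f(\Delta')=f(\Delta)$, and otherwise proceed with $\Delta'$ in place of $\Delta$. Since $f$ is injective, the function computed is again preserved.
\end{enumerate}

The final instance can be generated from $f(\Delta)$. If $u<T$ and the algorithm succeeds with output $\sigma$, then $\Delta=\sigma\oplus\sigma'_T$. So success with probability $2/3$ on the original instance would allow $f$ to be inverted with probability $2/3-o(1)$.
\end{proof}

\section{Reduction from Rewindable Lines to Win-Lose Polymatrix Games}

Fix $\eps=1-\delta$ with $0<\delta\le1$. Let $r=\lceil3/\delta\rceil$ and $\gamma=1/r^2$, so that $\eps<1-2/r$.

\subsection{Protocol Simulations}

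\begin{definition}[Protocol]
Fix a set of players, called hubs. A \emph{protocol} maintains a state that consists of a \emph{public part} and a \emph{record}. It has a fixed initial state and a fixed sequence of steps of two types.
\begin{itemize}
\item In a \emph{message step}, a prover chooses a message. The record is updated as a function of the state and the message.
\item In a \emph{coin step}, a coin is drawn uniformly from a fixed finite set. The record is updated as a function of the state and the coin. The public part is updated as a function of the public part and the coin alone.
\end{itemize}
After the last step, the public part names a hub, and the state determines a non-empty family of \emph{tests}, each of which is a set of actions of that hub. The protocol has \emph{width} $\omega$ if states, messages, coins, hub actions, and names of tests have at most $\omega$ bits, and all updates and tests can be computed in time $2^{O(\omega)}$.
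\end{definition}

To \emph{reject} is to move to a record that never changes again and whose only test is empty. A \emph{position} is a state together with the number of steps taken.

\begin{definition}[Winning and losing]
Fix a strategy $x_h$ for each hub $h$. We classify positions by backward induction.
\begin{itemize}
\item A final position naming hub $h$ is \emph{winning} if $x_h(S)\ge1-\gamma$ for all of its tests $S$. It is \emph{losing} if $x_h(S)\le\gamma$ for at least one of them.
\item A position before a coin is winning (losing) if at least a $1-\gamma$ fraction of the coins lead to winning (losing) positions.
\item A position before a message is winning if some message leads to a winning position. It is losing if all messages lead to losing positions.
\end{itemize}
The protocol is winning (losing) if its initial position is. It may be neither.
\end{definition}

The following theorem is proved in Appendix~\ref{app:sim}.

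\begin{theorem}\label{thm:sim}
Given a protocol of width $\omega$ with $R$ steps, one can construct, in time $(R\,2^{r^2\omega})^{O(1)}$, a set of two-action players with payoff entries in $\{0,1\}$, one of whom is called the root. In every $\eps$-WSNE of a game containing these players and the hubs, whatever the payoffs of the hubs are, the root plays $1$ if the protocol is winning and plays $0$ if it is losing.
\end{theorem}

\subsection{Stable Rewinding}

Let $\lambda=4(\lceil\log_2(n+1)\rceil+1)$. It matters that $\lambda$ is logarithmic in $n$, because the size of the game will be exponential in a power of $\lambda$. The following lemma is proved in Appendix~\ref{app:stable}.

\begin{lemma}\label{lem:stable}
There is a polynomial-time computable map $\varphi$ from four times $t_1,\dots,t_4\in[2^n]$ to a list of $\lambda$ times, each at most $\max_j t_j$, with the following property. For every distribution $\mu$ on $[2^n]$ there is a time $t\ge\min\supp(\mu)$ such that
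\[
\Pr\big[t\in\varphi(t_1,t_2,t_3,t_4)\big]\ge 1/320
\]
when $t_1,\dots,t_4$ are drawn independently from $\mu$.
\end{lemma}

\subsection{The Protocol}

\paragraph{\bf Encoding.}
Identify $[2^m]$ with $\{0,1\}^m\subseteq\F^m$. Let $\chi_k$ be the multilinear polynomial that is $1$ at $k$ and $0$ at the other Boolean points. Let $E_t$ be the multilinear polynomial whose values at the first $n+\ell$ Boolean points spell $(t,\sigma_t)$, and which is $0$ at the other Boolean points. For any polynomial $g$, let $\tm(g)=t$ if its values at those $n+\ell$ points spell $(t,\sigma_t)$. If there is no such $t$, let $\tm(g)=0$. For a tuple $\bg=(g_1,\dots,g_4)$ we write $\varphi(\bg)$ for $\varphi(\tm(g_1),\dots,\tm(g_4))$. Let $t^+=\min(t+1,T)$.

For each $h\in\F^m$ we use a straight-line program $\Phi_h$ with input $\bg$. Each gate either reads a value $g_j(w)$ at a Boolean point $w$, or applies a function $\F^2\to\F$ to two earlier gates. The outputs of $\Phi_h$ are
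\begin{itemize}
\item a \emph{comparison bit}, which is $1$ if and only if $\tm(g_1)\ge\tm(g_2)$, and
\item the $\lambda$ \emph{symbols} $E_{t^+}(h)$ for $t\in\varphi(\bg)$.
\end{itemize}
The program checks each input pair $(t,\sigma)$ by evaluating $W(t,\sigma,0)$, and replaces invalid inputs by $(0,\sigma_0)$. It obtains each $\sigma_{t^+}$ by applying $W$ to the latest of the four pairs. This is where we need the backward jumps. Finally, $E_{t^+}(h)$ is a fixed linear combination of $n+\ell$ bits. So the program has $K=N^{O(1)}$ gates, where $K$ does not depend on $\F$, $m$, or $h$. We choose the least $m\ge3$ with $2^m\ge\max(K,n+\ell)$, and we number the gates in order by $[K]$.

If gate $k$ has value $v_k$ on input $\bg$, we define the \emph{trace polynomials}
\[
F^{\bg}_k=\sum_{k'<k}v_{k'}\,\chi_{k'}\qquad\text{for }0\le k\le K .
\]

\paragraph{\bf Parameters.}
Define, in this order,
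\begin{gather*}
\eta=\frac{\gamma}{4},\qquad \beta=\frac{\gamma^2}{3},\qquad \theta=\frac{(\eta\beta)^4}{320},\qquad
L=\Big\lceil\frac{2\lambda}{\theta}\Big\rceil+1,\qquad D=\Big\lceil\frac{320\,\lambda(L+2)^4}{\beta^4}\Big\rceil,\\
\tau=\frac{\beta}{D},\qquad M=\big\lceil(2L/\tau)^{c_1}\big\rceil,\qquad
\tau'=\frac{\beta}{2M},\qquad M'=D+\big\lceil(2L/\tau')^{c_1}\big\rceil .
\end{gather*}
Let $q$ be a prime between $(mM')^{c_2}$ and $2(mM')^{c_2}$, for a sufficiently large absolute constant $c_2$. All of these quantities and their inverses are at most $(r\log N)^{O(1)}$.

There is one hub for each point of $\F^m$. Its actions are the subsets of $\F$ of size at most $L$.

\paragraph{\bf The steps.}
For each hub $h$ and action $a$ we define a protocol $\Pi(h,a)$. An honest prover has in mind low-degree polynomials $g_i$ for $i\in[M]$, in order of non-increasing time. We call the indices $i$ \emph{items}, and $\bi=(i_1,\dots,i_4)$ ranges over $[M]^4$. The public part is a point $z\in\F^m$, initially $0$, and later also the cube and the last coin. The record keeps the announced outputs, the current claims, and the latest message.

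\begin{enumerate}
\item \emph{Opening.} For each $\bi$, the prover announces the outputs of $\Phi_h$ on $(g_{i_1},\dots,g_{i_4})$, and makes a claim $\hat F_{\bi}$ for the value at $z$ of the trace polynomial $F_K$ of this tuple. For each $i$, the prover makes a claim $\hat g_i$ for $g_i(z)$. Reject unless $E_0(h)\in a$ and the announced comparison bit is $1$ whenever $i_1\le i_2$.

\item \emph{Gate rounds,} for $k=K-1,\dots,0$. Gate $k$ either reads $g_j(w)$, in which case we put $w'=w$, or applies a function $\psi$ to gates $w,w'<k$. Let $\Gamma:\F\to\F^m$ be the curve of degree at most two with $\Gamma(0)=z$, $\Gamma(1)=w$, and $\Gamma(2)=w'$.

The prover sends univariate polynomials $A_{\bi}$ and $B_i$ of degree at most $2m$, which are supposed to be $F_k\circ\Gamma$ and $g_i\circ\Gamma$. Let $v_{\bi}$ be $B_{i_j}(1)$ or $\psi(A_{\bi}(1),A_{\bi}(2))$, according to the type of the gate. Reject unless
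\[
\hat g_i=B_i(0)\qquad\text{and}\qquad \hat F_{\bi}=A_{\bi}(0)+v_{\bi}\,\chi_k(z)
\]
for all $i$ and $\bi$. If $k$ is an output gate, also reject unless each $v_{\bi}$ equals the announced value. Then draw a coin $\alpha\in\F$, and replace $z$, $\hat g_i$, and $\hat F_{\bi}$ by $\Gamma(\alpha)$, $B_i(\alpha)$, and $A_{\bi}(\alpha)$.

\item \emph{Cube.} Reject unless every $\hat F_{\bi}$ is $0$. Draw a random cube $C$ through $z$, as a single coin.

\item \emph{Last message.} The prover sends a low-degree polynomial $p_i$ on $\F^3$ for each item $i$. For each $y\in\F^3$, the prover also sends a set $\Lambda_y\subseteq\F$ and weights $\nu_y(i)\in[0,1]$ that are multiples of $1/q$. Let $\nu=\E_y\,\nu_y$, and define the \emph{popularity} of $s\in\F$ by
\[
\pop_\nu(s)=\sum_{\bi\,:\,s\text{ is a symbol announced for }\bi}\nu(i_1)\,\nu(i_2)\,\nu(i_3)\,\nu(i_4).
\]
Reject unless all of the following hold.
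\begin{itemize}
\item[(a)] We have $p_i(0)=\hat g_i$ for every $i$.
\item[(b)] Every low-degree $p$ with $p(y)\in\Lambda_y$ for at least a $\tau$ fraction of $y$ is one of the $p_i$.
\item[(c)] Every $s$ with $\pop_\nu(s)\ge\theta$ belongs to $a$.
\end{itemize}

\item \emph{Tests.} Draw a coin $y\in\F^3$, and name the hub $C(y)$. For an action $e$, let $\first_y(e)$ be the least $i$ with $p_i(y)\in e$, or $\infty$ if there is none. The tests are the sets
\[
S(Z,I)=\{e \,:\, e\cap Z=\emptyset\text{ and }\first_y(e)\notin I\},
\]
for all $Z\subseteq\F\setminus\Lambda_y$ with $|Z|\le D$ and all $I\subseteq[M]$ with $\sum_{i\in I}\nu_y(i)\le\eta$.
\end{enumerate}

The protocol has $O(K)$ steps and width $(r\log N)^{O(1)}$, where check (b) is done by enumeration.

\begin{definition}[Cover]
A set $U\subseteq[2^n]$ \emph{covers} the hub strategies $x$ if, for every hub $h$ and every $e\in\supp(x_h)$, there is a $u\in U$ with $E_u(h)\in e$.
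\end{definition}

The next two lemmas hold for arbitrary hub strategies $x$. They are proved in Appendices~\ref{app:complete} and~\ref{app:sound}.

\begin{lemma}\label{lem:complete}
Every hub $h$ has an action $a$ for which $\Pi(h,a)$ is winning.
\end{lemma}

\begin{lemma}\label{lem:sound}
Suppose that $U$ covers $x$ and $|U|\le D$. Then there is a set $U'\subseteq\{t^+ : t\ge\min U\}$ with $|U'|\le D$ such that, for every hub $h$, the protocol $\Pi(h,a)$ is losing whenever $a$ contains no $E_u(h)$ with $u\in U'$.
\end{lemma}

\subsection{Reducing to a Win-Lose Polymatrix Game}

The game consists of the hubs, together with the players given by Theorem~\ref{thm:sim} for each protocol $\Pi(h,a)$. Hub $h$ receives $1$ from the root of $\Pi(h,a)$ if $h$ chooses $a$ and that root chooses $1$. All other payoff entries of $h$ are $0$. The game is win-lose, and the total payoff of a hub already has range $[0,1]$.

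\paragraph{\bf Translating back.}
Let $x$ be an $\eps$-WSNE. By Lemma~\ref{lem:complete} and Theorem~\ref{thm:sim}, every hub has an action with payoff $1$. An action whose protocol is losing has payoff $0$. Since $\eps<1$, no such action is in the support of $x$.

If $E_0(h)\notin a$, then $\Pi(h,a)$ always rejects and is losing. So $\{0\}$ covers $x$. Every cover is non-empty, and among the covers of size at most $D$ we choose one, $U$, with the largest minimum. The set $U'$ from Lemma~\ref{lem:sound} is also a cover of size at most $D$. If $\min U<T$, then $\min U'>\min U$, which is impossible. Hence $U=\{T\}$.

Now pick an action $e_h\in\supp(x_h)$ for each hub, so that $E_T(h)\in e_h$ for all $h$. Consider a subspace obtained by fixing some coordinates to Boolean values. Call a multilinear polynomial $g$ on this subspace \emph{consistent} if $g(h)\in e_h$ at all of its points. There are at most $L$ consistent polynomials, because $q>mL^2$ implies that any $L+1$ distinct ones take distinct values at some point.

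We list the consistent polynomials recursively, starting from single points. A multilinear polynomial is determined by its restrictions to the values $0$ and $1$ of one variable, so each stage tests at most $L^2$ candidates. In time $q^{O(m)}$ we obtain a list that contains $E_T$, and we use $W$ to pick out $\sigma_T$. This proves the following theorem, which needs no assumption.

\begin{theorem}\label{thm:main}
There is a constant $c$ such that, for every $0<\delta\le1$, \RL{} on inputs of size $N$ reduces, in deterministic time $2^{O((\log N/\delta)^c)}$, to finding a $(1-\delta)$-WSNE of a win-lose polymatrix game.
\end{theorem}

The reduction takes quasi-polynomial time for constant $\delta$, and also for $\delta=1/\log N$. In the second case the size $S$ of the game satisfies $(\log S)^{-1/(3c)}\ge\delta$ for large $N$. Combining this with Theorem~\ref{thm:line} gives our main result.

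\begin{corollary}\label{cor:main}
Under Assumption~\ref{ass}, for every constant $\eps<1$, no randomized quasi-polynomial-time algorithm finds an $\eps$-WSNE of every win-lose polymatrix game. For some constant $\alpha>0$, this remains true with $\eps=1-(\log S)^{-\alpha}$, where $S$ is the size of the game.
\end{corollary}

\appendix

\section{Proof of Lemma~\ref{lem:cube}}\label{app:cube}

We use the list-decoding form of the plane-versus-point test, specialized to degree $m$.

\begin{theorem}[\cite{RS,MR}]\label{thm:ldt}
There is a constant $c_0\ge1$ such that the following holds for $m\ge3$, $0<\xi<1$, and $q\ge(2m/\xi)^{c_0}$. Let $f:\F^m\to\F$, and assign to each affine plane $P$ a low-degree polynomial $A_P$ on $P$. Then there is a set $G^*$ of at most $c_0/\xi$ low-degree polynomials on $\F^m$ such that, for a random plane $P$ and a random $z\in P$,
\[
\Pr\big[A_P(z)=f(z)\text{ and }A_P\ne g|_P\text{ for all }g\in G^*\big]\le\xi .
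\]
\end{theorem}

Let $J=\lceil L/\tau\rceil$ and $\kappa=\tau/J$. Choose functions $f_1,\dots,f_J$ with $\Lambda(z)\subseteq\{f_1(z),\dots,f_J(z)\}$ for all $z$. A polynomial $p$ as in the lemma agrees with some $f_j\circ C$ on at least a $\kappa$ fraction of points. So it suffices to treat a single function $f$, with agreement $\kappa$ and failure probability $\kappa$, and then take the union of the $J$ sets obtained. Every lower bound on $q$ used below is polynomial in $m/\kappa$.

Let $\xi=\kappa^3/36$. Let $G$ be the set of low-degree polynomials that agree with $f$ on at least a $\xi^2/c_0$ fraction of points. By inclusion-exclusion, $|G|\le2c_0/\xi^2$.

For each plane $P$, let $A_P$ have the greatest agreement with $f$ among the low-degree polynomials on $P$ that are not restrictions of members of $G$. Apply Theorem~\ref{thm:ldt}. If $g\in G^*$, then the event that $A_P=g|_P$ and $A_P(z)=f(z)$ requires $g\notin G$ and $g(z)=f(z)$. So it has probability at most $\xi^2/c_0$. Hence $\Pr[A_P(z)=f(z)]\le2\xi$. Call $P$ \emph{bad} if $A_P$ has agreement at least $\kappa/3$. By Markov's inequality, at most a $6\xi/\kappa=\kappa^2/6$ fraction of planes are bad.

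Now fix $z$, and divide a random cube through $z$ into the $q$ slices $y_1=\alpha$. For $\alpha\ne0$, conditioned on $d_2$ and $d_3$ being linearly independent, the image of the slice is a uniformly random plane. Call a slice bad if $\alpha=0$, or $d_2$ and $d_3$ are dependent, or its image is a bad plane. The expected fraction of bad slices is at most $\kappa^2/6+3/q\le\kappa^2/3$. So, with probability at least $1-\kappa$, less than a $\kappa/3$ fraction of slices are bad.

Take such a cube, and a low-degree $p$ that differs from $g\circ C$ for every $g\in G$. Each $g\circ C$ coincides with $p$ on at most $m$ whole slices, so these slices form a fraction at most $|G|m/q\le\kappa/3$. On every other slice that is not bad, $p$ agrees with $f\circ C$ on less than a $\kappa/3$ fraction of points. The total agreement is therefore less than $\kappa$. \qed

\section{Proof of Theorem~\ref{thm:sim}}\label{app:sim}

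We use two types of player, each with actions $0$ and $1$.
\begin{itemize}
\item A \emph{tester} for a hub $h$ and a set $S$ receives $1$ if it correctly guesses whether the action of $h$ is in $S$, where action $1$ means that it is. Since $\eps<1-2/r$, the tester plays $1$ if $x_h(S)\ge1-1/r$, and plays $0$ if $x_h(S)\le1/r$.
\item A \emph{voter} has a list of two-action players as inputs, and receives $1$ from each input whose action it matches. After rescaling, its payoff is the fraction of inputs matched. So it plays $b$ if at least a $1-1/r$ fraction of its inputs play $b$.
\end{itemize}
If an input is repeated, we replace each occurrence by a fresh voter with that single input. This keeps all entries in $\{0,1\}$.

\begin{lemma}\label{lem:select}
Let $X$ be a non-empty finite set, and suppose that we have a two-action player $w(y)$ for each $y\in X^r$. By adding at most $|X|^r$ voters with $r+1$ inputs each, we obtain a player, called the \emph{selector}, with the following property for both $b=0$ and $b=1$. If there is an element $k\in X$ such that $w(y)$ plays $b$ for every tuple $y$ containing $k$, then the selector plays $b$.
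\end{lemma}

\begin{proof}
Write $X=\{0,\dots,J\}$. For $v\in X^{r-1}$ and $j\in X$ we define a player $u(v;j)$. Let $u(v;J)=w(v,J)$. For $j<J$, put $y=(v,j)$, and let $y_{-i}$ be $y$ without its $i$th entry. Then $u(v;j)$ is the voter with inputs
\[
w(y),\quad u(y_{-1};j+1),\quad\dots,\quad u(y_{-r};j+1).
\]
We claim that $u(v;j)$ plays $b$ if $k$ occurs in $v$ or $k\ge j$. This is immediate for $j=J$, and we proceed downwards. If $k>j$, then all inputs other than $w(y)$ play $b$. If $k$ is the $i$th entry of $y$, then all inputs other than $u(y_{-i};j+1)$ play $b$. In both cases at least $r$ of the $r+1$ inputs play $b$, which proves the claim. The selector is $u(0,\dots,0;0)$.
\end{proof}

Consider any $r$ positions that have the same step number and the same public part. Working backwards through the steps, we construct for each such tuple a player who plays $1$ if at least one of the positions is winning, and plays $0$ if all of them are losing.

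\emph{Final positions.} The $r$ positions name the same hub $h$. Let $X$ be the set of ways to choose one test from each position, and for $k\in X$ let $S_k$ be the union of the chosen tests. Let $w(k_1,\dots,k_r)$ be the tester for $S_{k_1}\cap\dots\cap S_{k_r}$, and take the selector. If some position is winning, then $x_h(S_k)\ge1-\gamma$ for all $k$. Every intersection then has probability at least $1-r\gamma=1-1/r$, so all the testers play $1$. If all positions are losing, then $x_h(S_k)\le r\gamma=1/r$ for some $k$, and all the testers involving $k$ play $0$.

\emph{Coin steps.} Applying the same coin to the $r$ positions gives $r$ positions with a common public part, for which we already have a player. Take a voter with one such input for each coin. If some position is winning, then at least a $1-\gamma$ fraction of the inputs play $1$. If all are losing, then at least a $1-r\gamma$ fraction play $0$.

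\emph{Message steps.} Let $X$ be the set of positions that can be reached by one message from any of the $r$ positions. These share their public part, so we have a player for each tuple in $X^r$. Take the selector. If one of the original positions is winning, then some $k\in X$ is winning, and the player of every tuple containing $k$ plays $1$. If all are losing, then so are all members of $X$, and the player of every tuple plays $0$.

The root is the player for $r$ copies of the initial position. Each step uses $2^{O(r^2\omega)}$ players. \qed

\section{Proof of Lemma~\ref{lem:stable}}\label{app:stable}

The first two samples choose a scale, and the third is rounded at that scale. Let $b=\lceil\log_2(n+1)\rceil$. Let $X\in\{0,\dots,n\}$ be the least integer with $|t_1-t_2|<2^X$. For each $k\in\{0,\dots,b\}$, and each of the two values
\[
j=2^k\lfloor X/2^k\rfloor\qquad\text{and}\qquad j=2^k\lceil X/2^k\rceil,
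\]
put $w=2^{\max(j-1,0)}$, and add $w\lfloor t_3/w\rfloor$ and $w\lfloor t_3/w\rfloor+w$ to the list. Replace any entry larger than $\max(t_3,t_4)$ by $0$. The result is $\varphi(t_1,\dots,t_4)$, and it has $\lambda$ entries.

Fix $\mu$. Let $j_-$ be the least integer with $\Pr[X\le j_-]\ge1/4$, and let $j_+$ be the greatest integer with $\Pr[X\ge j_+]\ge1/4$. Then $X\in[j_-,j_+]$ with probability at least $1/2$. Take the largest $k\le b$ for which this interval contains a multiple $j$ of $2^k$. That multiple is unique: for $k<b$ this follows from maximality, and for $k=b$ it follows from $2^b>n$. So every integer in the interval is rounded to $j$ in one of the two directions. Hence this fixed $j$ is used with probability at least $1/2$, independently of $t_3$ and $t_4$. Moreover,
\[
\Pr[X\le j]\ge1/4\qquad\text{and}\qquad\Pr[X\ge j]\ge1/4 .
\]

If $j=0$, then $\Pr[t_1=t_2]\ge1/4$, so some time $t$ has $\mu(t)\ge1/4$. It is listed with probability at least $1/8$.

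If $j\ge1$, let $w=2^{j-1}$, and divide the integers into cells $[t,t+w)$ with $t$ a multiple of $w$. Since $\Pr[|t_1-t_2|<2w]\ge1/4$, some interval of fewer than $4w$ integers has mass at least $1/4$. It meets at most five cells, so some cell $[t,t+w)$ has mass at least $1/20$. Two samples in this cell give $X<j$. So the square of its mass is at most $3/4$, and the mass outside it is at least $1/8$. There are two cases.
\begin{itemize}
\item If $t\ge\min\supp(\mu)$, we choose $t$. It is listed whenever $j$ is used and $t_3$ is in the cell, which has probability at least $1/40$.
\item Otherwise, all the mass outside the cell is at $t+w$ or later, and we choose $t+w>\min\supp(\mu)$. It is listed whenever $j$ is used, $t_3$ is in the cell, and $t_4\ge t+w$. This has probability at least $\frac12\cdot\frac1{20}\cdot\frac18=\frac1{320}$. \qed
\end{itemize}

\section{Proof of Lemma~\ref{lem:complete}}\label{app:complete}

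Let $\Lambda(z)=\{s : \Pr_{e\sim x_z}[s\in e]\ge\tau\}$, which has size at most $L/\tau$. Lemma~\ref{lem:cube} gives a set of at most $M$ polynomials. Pad it with copies of the zero polynomial, and sort it by non-increasing time to obtain $g_0,\dots,g_{M-1}$. The prover announces the true outputs of $\Phi_h$ for these polynomials.

Let $\pi_z(i)$ be the probability, over $e\sim x_z$, that $i$ is the least item with $g_i(z)\in e$. Let $\pi=\E_z\,\pi_z$, and define
\[
a=\{E_0(h)\}\cup\{s : \pop_\pi(s)\ge\theta/2\}.
\]
Since $\sum_i\pi(i)\le1$, the popularities sum to at most $\lambda$. So $|a|\le L$, and $a$ is an action.

The prover is truthful in the opening and in the gate rounds. Whatever the coins are, no check fails and all claims stay true. In particular, every $\hat F_{\bi}$ ends at $0$, because the trace polynomial $F_0$ is zero.

Call the cube $C$ \emph{good} if it has the property in Lemma~\ref{lem:cube}, and $\E_y\,\pi_{C(y)}(i)\le\pi(i)+\theta/(100M)$ for every $i$. By~\eqref{eq:sample}, it fails to be good with probability at most $\tau+10^4M^3/(\theta^2q)\le\gamma$. It remains to show that every good cube leads to a winning position.

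The prover sends $p_i=g_i\circ C$ and $\Lambda_y=\Lambda(C(y))$, and lets $\nu_y(i)$ be $\pi_{C(y)}(i)$ rounded down to a multiple of $1/q$. Check (a) holds because the claims are true, and check (b) holds because $C$ is good. Check (c) holds because
\[
\pop_\nu(s)\le\pop_\pi(s)+(1+\theta/100)^4-1\le\pop_\pi(s)+\theta/2 .
\]
Finally, take any $y$ and any test $S(Z,I)$, and draw $e\sim x_{C(y)}$. The probability that $e$ meets $Z$ is at most $D\tau=\beta\le\gamma/2$. The probability that $\first_y(e)\in I$ is at most $\eta+M/q\le\gamma/2$. So every test has probability at least $1-\gamma$, and the position is winning. \qed

\section{Proof of Lemma~\ref{lem:sound}}\label{app:sound}

\paragraph{\bf The new cover.}
Let $\Lambda'(z)=\{s : \Pr_{e\sim x_z}[s\in e]\ge\tau'\}$. Apply Lemma~\ref{lem:cube} to these sets with parameter $\tau'$, and add the polynomials $E_u$ for $u\in U$ to the result. This gives a set $G$ with $|G|\le M'$. For $g\in G$, define
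\[
\wt(g)=\frac1{M'}+\Pr_{z\in\F^m,\;e\sim x_z}[g(z)\in e].
\]
The members of $G$ take distinct values at all but an $M'^2m/q$ fraction of points. Since $|e|\le L$, we get $\sum_g\wt(g)\le1+L+M'^3m/q\le L+2$. Let $V$ be the set of times $t$ such that
\[
\sum_{\bg\in G^4\,:\,t\in\varphi(\bg)}\wt(g_1)\wt(g_2)\wt(g_3)\wt(g_4)\ \ge\ \frac{\beta^4}{320}.
\]
Summed over all $t$, the left side is at most $\lambda(L+2)^4$. Hence $|V|\le D$. We set
\[
U'=\{t^+ : t\in V\text{ and }t\ge\min U\}.
\]
Fix a hub $h$ and an action $a$ that contains no $E_u(h)$ with $u\in U'$. Rejected positions are losing, so we need only consider messages that pass the checks.

\paragraph{\bf The gate rounds.}
Call a pair $(\bi,\bg)\in[M]^4\times G^4$ \emph{false} if the outputs announced for $\bi$ are not the outputs of $\Phi_h$ on $\bg$. Call a position in which gates $k-1,\dots,0$ remain to be processed \emph{safe} if every false pair satisfies at least one of the following.
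\begin{enumerate}
\item[(i)] We have $\hat g_{i_j}\ne g_j(z)$ for some $j$.
\item[(ii)] We have $\hat F_{\bi}\ne F^{\bg}_k(z)$.
\item[(iii)] The value announced for $\bi$ at some output gate below $k$ is not its value on $\bg$.
\end{enumerate}
Every position after the opening is safe, by (iii).

Consider the round for gate $k$, starting from a safe position, and fix a false pair. Suppose first that $A_{\bi}=F^{\bg}_k\circ\Gamma$ and $B_{i_j}=g_j\circ\Gamma$ for all $j$. Then $v_{\bi}$ is the value of gate $k$ on $\bg$. The checks show that neither (i) nor (ii) held before the round, and that gate $k$ does not witness (iii). So a lower gate witnesses (iii), and it still does after the round.

Otherwise, one of these five polynomial identities fails. Then (i) or (ii) holds after the round for all but at most $2m$ coins. By a union bound over the false pairs, the next position is safe for all but a fraction $2m(MM')^4/q\le\gamma$ of the coins.

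By backward induction, it therefore suffices to show that a safe position with no remaining gates is losing. If it is not rejected, then $\hat F_{\bi}=0=F^{\bg}_0(z)$, so every false pair satisfies (i). Since $C(0)=z$, check (a) gives the following for all $\bi\in[M]^4$ and $\bg\in G^4$:
\begin{equation}\label{eq:true}
\text{if $p_{i_j}=g_j\circ C$ for all $j$, then the outputs announced for $\bi$ are those of $\Phi_h$ on $\bg$.}
\end{equation}

\paragraph{\bf The cube.}
Call $C$ \emph{good} if it has the property in Lemma~\ref{lem:cube} for $\Lambda'$ and $\tau'$, and
\begin{equation}\label{eq:wt}
\Pr_{y,\;e\sim x_{C(y)}}\big[g(C(y))\in e\big]\le\wt(g)\qquad\text{for all }g\in G.
\end{equation}
By~\eqref{eq:sample}, it fails to be good with probability at most $\tau'+M'^3/q\le\gamma$. Fix a good cube and any last message that passes the checks. We must show that at least a $1-\gamma$ fraction of the points $y$ have a test of probability at most $\gamma$.

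Call an item $i$ \emph{real} if $p_i=g\circ C$ for some $g\in G$, and in that case fix one such polynomial $g^{(i)}$. Call it \emph{late} if it is real and $\tm(g^{(i)})\ge\min U$. Define
\[
\mu_y(i)=\Pr_{e\sim x_{C(y)}}[\first_y(e)=i].
\]
If $i$ is not real, then $p_i(y)\in\Lambda'(C(y))$ for less than a $\tau'$ fraction of $y$, and $\mu_y(i)<\tau'$ at every other $y$. Hence
\begin{equation}\label{eq:fake}
\sum_{i\text{ not real}}\E_y\,\mu_y(i)\le2M\tau'=\beta .
\end{equation}

\paragraph{\bf Choosing the tests.}
Say that $u\in U$ is \emph{omitted} if $E_u\circ C$ is not one of the $p_i$. Define
\[
Z_y=\{E_u(C(y)) : u\text{ is omitted}\},\qquad I_y=\{i : \nu_y(i)<\eta\,\mu_y(i)\}.
\]
We have $|Z_y|\le D$ and $\sum_{i\in I_y}\nu_y(i)\le\eta$. By check (b), the set $Z_y$ meets $\Lambda_y$ for at most a $D\tau=\beta$ fraction of $y$. At every other $y$, the set $S(Z_y,I_y)$ is one of the tests.

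Suppose that $e\in\supp(x_{C(y)})$ lies in $S(Z_y,I_y)$. Since $U$ is a cover, $e$ contains $E_u(C(y))$ for some $u\in U$. This $u$ is not omitted, so $E_u\circ C=p_j$ for some $j$. Hence $i=\first_y(e)$ satisfies $i\le j$ and $i\notin I_y$. If $i$ is real, apply~\eqref{eq:true} to $(i,j,j,j)$ and $(g^{(i)},E_u,E_u,E_u)$. The announced comparison bit is $1$, so $\tm(g^{(i)})\ge u$, and $i$ is late.

For late items let $\mu(i)=\E_y\big[\mu_y(i)\cdot\mathbf 1[i\notin I_y]\big]$, and let $\mu(i)=0$ for all other items. Write $|\mu|=\sum_i\mu(i)$. The last two paragraphs and~\eqref{eq:fake} give
\begin{equation}\label{eq:avg}
\E_y\Big[\min_{\text{tests }S}x_{C(y)}(S)\Big]\le2\beta+|\mu| .
\end{equation}

\paragraph{\bf Late items have little weight.}
We claim that $|\mu|<\beta$. If not, apply Lemma~\ref{lem:stable} to the distribution of $\tm(g^{(i)})$, where $i$ is drawn from $\mu/|\mu|$. This gives a time $t\ge\min U$ such that
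\begin{equation}\label{eq:popular}
\sum_{\bi\,:\,t\in\varphi(g^{(i_1)},\dots,\,g^{(i_4)})}\mu(i_1)\,\mu(i_2)\,\mu(i_3)\,\mu(i_4)\ \ge\ \frac{\beta^4}{320},
\end{equation}
where the sum is over tuples of late items. We use this inequality twice.

First, the definition of $I_y$ gives $\nu(i)\ge\eta\,\mu(i)$ for all $i$. By~\eqref{eq:true}, the symbol $E_{t^+}(h)$ is announced for every tuple in~\eqref{eq:popular}. So its popularity is at least $\eta^4\beta^4/320=\theta$, and check (c) implies that $E_{t^+}(h)\in a$.

Second, fix $g\in G$. The events $\first_y(e)=i$, for the items with $g^{(i)}=g$, are disjoint, and each implies $g(C(y))\in e$. So~\eqref{eq:wt} gives $\sum_{i:\,g^{(i)}=g}\mu(i)\le\wt(g)$. Grouping the terms of~\eqref{eq:popular} by their polynomials shows that $t\in V$. Hence $t^+\in U'$.

These two conclusions contradict the choice of $a$, which proves the claim. The right side of~\eqref{eq:avg} is therefore less than $3\beta=\gamma^2$. By Markov's inequality, at least a $1-\gamma$ fraction of the points $y$ have a test of probability at most $\gamma$. So $\Pi(h,a)$ is losing. \qed

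\end{document}
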